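\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\tn}{\mathtt n}

\begin{document}

\title[Sharp well posedness for a beam-wave system]{Sharp local well posedness for a quasilinear beam-wave system modelling suspension bridges}
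\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Beam-wave systems, local well posedness, norm inflation, hinged boundary conditions, suspension bridges}

\begin{abstract}
We study a class of systems, formed by a beam equation and a fully nonlinear wave equation, which describe the bending and the torsion of a suspension bridge. On the circle we find all the Sobolev exponents for which the class is locally well posed. With the displacement in $H^r$ and the angle in $H^\s$, they are $r\ge4$, $\s>7/2$, $-1\le r-\s\le2$. The nonlinearities are arbitrary smooth functions, and the data may be large as long as the wave equation is initially hyperbolic. For all other exponents we give examples of norm inflation. In the scale used by Feola, Giuliani, Iandoli and Massetti, the exact condition is therefore $s>3$. We also prove well posedness in $H^4\times C^3$ under hinged boundary conditions, with no parity assumption; this covers the nonlocal model of Arioli and Gazzola. The main tool is an estimate for the beam along the characteristics of the wave.
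\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the exact Sobolev range of local well posedness for a class of periodic beam-wave systems, and solves the hinged problem without symmetry assumptions. The equations are
\begin{equation}\label{sys}
\begin{cases}
y_{tt}+b(x)\,y_{xxxx}=F_1(t,x,J,\tn)+\sB y,\\
\theta_{tt}=F_2(t,x,J,\tn)+\sC\theta,
\end{cases}\qquad x\in I,
\end{equation}
where
\[
J:=(y,y_x,y_{xx},y_t,\theta,\theta_x,\theta_{xx},\theta_t),\qquad
\tn(t):=\int_I G(x,y,y_x,\theta,\theta_x)\,dx\in\R^d .
\]
The functions $b>0$, $F_1$, $F_2$, $G$ are real, smooth and otherwise arbitrary. We treat two cases.
\begin{itemize}
\item \emph{Periodic case.} Here $I=\T=\R/2\pi\Z$, and $\sB:H^{s+2}\to H^s$, $\sC:H^{s+1}\to H^s$ are linear operators, bounded for all $s\ge0$.
\item \emph{Hinged case.} Here $I=[0,L]$, $\sB=\sC=0$, and
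\begin{equation}\label{bc}
y=y_{xx}=\theta=0\qquad\text{on }\pa I .
\end{equation}
\end{itemize}
Damping, forcing and linear differential terms, such as $c(x)\theta_{xx}$, are part of $F_1$ and $F_2$.

In the fish-bone description of a bridge \cite{BG}, $y$ is the vertical displacement of the midline of the deck and $\theta$ is the torsion angle. Well posedness is known for semilinear models \cite{BG} and for models with a fourth order torsion equation \cite{FW}. In the model with deformable cables of Arioli and Gazzola \cite{AG}, the speed of the torsional waves depends on the solution.

The closest earlier work, and the only well posedness result for this quasilinear class that we know of, is due to Feola, Giuliani, Iandoli and Massetti \cite{FGIM}. They consider local quadratic nonlinearities and small periodic data with $(y,\theta)\in H^{s+1}\times H^{s+1/2}$.\footnote{The statement in \cite{FGIM} lets $\sC$ have order two, while the proof treats it as an operator of order one. An arbitrary second order $\sC$ could make the equation for $\theta$ elliptic.} Their theorem is stated for $s$ above a threshold larger than $5$, and their iterative scheme is set up for $s>4$. They leave the optimal threshold open. They reach the hinged problem under a parity assumption on the nonlinearities which, as they point out, fails for the model of \cite{AG}.

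\subsection{Main results: the range of well posedness}
We write $U=(y,y_t,\theta,\theta_t)$, $U_0=U(0)=(y_0,y_1,\theta_0,\theta_1)$, and
\[
\cX:=H^4\times H^2\times C^3\times C^2,\qquad
\cH^{r,\s}:=H^r\times H^{r-2}\times H^\s\times H^{\s-1}.
\]
The square of the wave speed is
\[
a(t,x):=(\pa_{\theta_{xx}}F_2)(t,x,J,\tn).
\]
At a hinged end one has $J=(0,y_x,0,0,0,\theta_x,\theta_{xx},0)$. Hence, at such a point,
\begin{equation}\label{defh}
\frac{d}{dt}F_2=a\,(\theta_{xxt}-h),\qquad
h:=-\frac1a\big(\pa_tF_2+y_{xt}\,\pa_{y_x}F_2+\theta_{xt}\,\pa_{\theta_x}F_2+\dot\tn\cdot\pa_\tn F_2\big).
\end{equation}

\begin{hyp}\label{hyp}
The datum $U_0$ belongs to $\cX$ and satisfies the following.

\noindent\emph{(Hyperbolicity).} One has $a(0,x)>0$ for all $x\in I$.

\noindent\emph{(Compatibility, hinged case only).} On $\pa I$,
\[
y_0=y_0''=y_1=\theta_0=\theta_1=0,\qquad F_2|_{t=0}=0,\qquad \theta_1''=h|_{t=0}.
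\]
\end{hyp}

The compatibility conditions are necessary for a solution in $C([0,T];\cX)$, because such a solution has $F_2=\theta_{tt}=0$ on $\pa I$ at all times.

\begin{theorem}[\bf Well posedness in $H^4\times C^3$]\label{thmX}
Consider the hinged case, or the periodic case with $\sB=\sC=0$. For every $\rho>0$ there is $T>0$ with the following property. If $U_0$ satisfies Hypothesis \ref{hyp} and
\begin{equation}\label{size}
\|U_0\|_\cX\le\rho,\qquad a(0,\cdot)\ge1/\rho,
\end{equation}
then \eqref{sys} has a unique solution $U\in C([0,T];\cX)$ with $U(0)=U_0$. It satisfies $a>0$, and the map $U_0\mapsto U$ is continuous from the $\cX$ topology to $C([0,T];\cX)$. The solution can be continued as long as $\|U(t)\|_\cX+\|1/a(t)\|_{L^\infty}$ stays bounded.
\end{theorem}

Our next two theorems concern the region
\[
\cR:=\big\{(r,\s)\in\R^2:\ r\ge4,\ \ \s>\tfrac72,\ \ -1\le r-\s\le2\big\}.
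\]

\begin{theorem}[\bf Well posedness in Sobolev spaces]\label{thmS}
Consider the periodic case. Let $(r,\s)\in\cR$ and $\s_0:=\min(\s,4)$. For every $\rho>0$ there is $T>0$ with the following property. If
\[
U_0\in\cH^{r,\s},\qquad \|U_0\|_{\cH^{4,\s_0}}\le\rho,\qquad a(0,\cdot)\ge1/\rho,
\]
then \eqref{sys} has a unique solution $U\in C([0,T];\cH^{r,\s})$ with $U(0)=U_0$. The map $U_0\mapsto U$ is continuous from the $\cH^{r,\s}$ topology to $C([0,T];\cH^{r,\s})$.
\end{theorem}

\begin{theorem}[\bf Optimality]\label{thmI}
Let $(r,\s)\in\R^2\setminus\cR$. There is a periodic system
\begin{equation}\label{model}
y_{tt}+y_{xxxx}=\mathtt P_1,\qquad \theta_{tt}-\theta_{xx}=\mathtt P_2,
\end{equation}
with one $\mathtt P_i$ equal to zero and the other a monomial in $y,y_{xx},\theta,\theta_{xx}$, which has smooth solutions $U^k$ on $[0,t_k]\times\T$ such that $a>0$ and
\[
t_k\to0,\qquad \|U^k(0)\|_{\cH^{r,\s}}\to0,\qquad \|U^k(t_k)\|_{\cH^{r,\s}}\to\infty .
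\]
The monomial can be taken quadratic if $r<4$ or $\s\ge5/2$.
\end{theorem}

We now compare these statements with the earlier ones.

\medskip
\noindent\textbf{The regularity threshold.}
The point $(s+1,s+\frac12)$ lies in $\cR$ exactly when $s>3$. So the main theorem of \cite{FGIM} holds for every $s>3$. It fails for every $s\le3$, already for small data and within the quadratic class considered there. The examples also show that, on the circle, neither index of $H^4\times C^3$ can be lowered. Optimality refers to the class \eqref{sys}: a particular nonlinearity may allow rougher data.

\medskip
\noindent\textbf{The size of the data.}
No smallness is required. The only sign condition is imposed along the initial datum, and it says that the second equation is a wave equation.

\medskip
\noindent\textbf{Hinged ends.}
Theorem \ref{thmX} removes the parity assumption of \cite[Corollary 1.3]{FGIM}. This cannot be done in the scale $\cH^{s+1,s+1/2}$ for any $s>3$. Indeed, a beam mode with wave number $k$ excites at the ends a torsional wave with wave number $k^2$, and this has the following consequence.

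\begin{proposition}\label{propH}
Consider \eqref{model} on $[0,\pi]$ with \eqref{bc}, $\mathtt P_1=0$ and $\mathtt P_2=y_x^2$. Let $r\ge4$, $\s>(r+3)/2$ and $0<\tau<1$. There are data in $C_c^\infty(0,\pi)^4$, tending to $0$ in $\cH^{r,\s}$, whose solutions satisfy $\|U(\tau)\|_{\cH^{r,\s}}\to\infty$.
\end{proposition}

We do not determine the full Sobolev range in the hinged case.

\medskip
\noindent\textbf{The method.}
The usual energy estimate for the wave needs $a_t\in L^1_tL^\infty_x$. But $a_t$ contains $y_{xxt}$, which is only in $L^2_x$ when $y\in H^4$. We use instead that $y_{xxt}$, $y_{tt}$ and $y_{xxxx}$ are square integrable along every Lipschitz curve $x=\gamma(t)$, in particular along the characteristics. For vertical lines this is an inequality of Ingham type \cite{In}. Traces of periodic Schr\"odinger waves on curves are studied in \cite{HJWW}. We prove the version that we need, which allows variable coefficients and hinged ends and is uniform in the curve.

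With this estimate, Theorem \ref{thmX} follows by adapting the classical $C^1$ method of characteristics \cite{HW,LY} and applying Darbo's fixed point theorem \cite{Da}. For Theorem \ref{thmS} we use Meyer's form of paralinearization \cite{Me}. As in \cite{FGIM}, we remove the coupling by a change of unknowns that exploits the different orders of the two equations; ours goes one step further, in order to reach the edges of $\cR$. Continuity of the flow comes from frequency weights, as in \cite{KT}.

The obstruction for $r<4$ is a parametric resonance of the kind found by Colombini, De Giorgi and Spagnolo \cite{CDS}, here driven by the beam. The obstruction for $\s\le7/2$ is shock formation \cite{La}, whose use for ill posedness is well known; see \cite{LPS,ACY}.

\subsection{The model of Arioli and Gazzola}
In equations (6)--(7) of \cite{AG}, the smooth function $s(x)$ describes the cables at rest and $\xi=\sqrt{1+s'^2}$. We keep the names used there for the positive physical constants. After division by the mass densities, these equations have the form \eqref{sys} with $\sB=\sC=0$,
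\[
b=\frac{EI}{M+2m\xi},\qquad
\tn=\int_0^L\big(s''y,\ s''\theta,\ y_x\theta_x,\ y_x^2+\ell^2\theta_x^2\big)\frac{dx}{\xi^3},
\]
and with $F_1,F_2$ polynomial in $(J,\tn)$. Reading off the coefficient of $\theta_{xx}$, we obtain the following from Theorem \ref{thmX}.

\begin{cor}
The hinged system of \cite{AG}, with all its nonlocal terms, is locally well posed in $\cX$ for the compatible data such that
\[
\frac{GK}{\ell^2}+\frac{2H_0}{\xi^2}+\frac{6H_0\,s'y_0'}{\xi^4}
+\frac{2AE}{L_c\,\xi^3}\int_0^L\frac{s''y_0}{\xi^3}\,dx>0\qquad\text{on }[0,L].
\]
\end{cor}

\section{Functional setting and paradifferential calculus}

\noindent\textbf{Notation.} We take $T\le1$, set $Q_t:=[0,t]\times I$, and write $\|\cdot\|_\infty$ for the supremum norm. Constants may depend on the equation and on a parameter $\Lambda\ge1$, which bounds the wave speed. In the hinged case we assume $\Lambda T<L$. On $\T$, all conditions on $\pa I$ are void.

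\subsection{Norms along curves}
For $f\in C(Q_T)$ let
\[
\|f\|_\cT:=\sup_\gamma\Big(\int_0^T|f(t,\gamma(t))|^2dt\Big)^{1/2},
\]
where $\gamma:[0,T]\to I$ ranges over the curves with Lipschitz constant at most $\Lambda$. Let $\cT$ be the completion of $C(Q_T)$ in this norm. Its elements have a trace in $L^2(0,T)$ on each $\gamma$, and the trace is continuous under uniform convergence of the curves.

Vertical lines give $\|f\|_{L^2(Q_T)}\lesssim\|f\|_\cT$. If $f\in\cT$ vanishes as an element of $L^2(Q_T)$, its trace vanishes on almost every small translate of any curve avoiding $\pa I$, hence on all curves. Thus $\cT\subset L^2(Q_T)$. For continuous $f$ we have
\[
\|fg\|_\cT\le\|f\|_\infty\|g\|_\cT,\qquad \|f\|_\cT\le\sqrt T\|f\|_\infty .
\]
On $\T$ the norm is invariant under translations in $x$.

We call $\lambda$ a \emph{speed of size $R$} if $\lambda,\lambda_x\in C(Q_T)$, $\lambda_t\in\cT$ and
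\[
\Lambda^{-1}\le\lambda\le\Lambda,\qquad \|\lambda_x\|_\infty+\|\lambda_t\|_\cT\le R .
\]
Given a speed on $\T$, let $\pa_tX_\pm=\mp\lambda(t,X_\pm)$ with $X_\pm(0,x)=x$, and set
\[
\|f\|_{\cN_t}:=\max_\pm\Big\|\int_0^t|f(t',X_\pm(t',x))|\,dt'\Big\|_{L^2_x}.
\]
The maps $X_\pm(t,\cdot)$ are bi-Lipschitz with constant $e^R$. The Cauchy--Schwarz inequality on each characteristic therefore gives
\begin{equation}\label{bil}
\|gf\|_{\cN_t}\le C_R\|g\|_\cT\|f\|_{L^2(Q_t)},\qquad \|f\|_{\cN_t}\le C_R\|f\|_{L^2(Q_t)} .
\end{equation}

\subsection{Measure of noncompactness}
For a bounded subset $\Sigma$ of a Banach space, let $\alpha(\Sigma)$ be the infimum of the $\delta>0$ such that finitely many sets of diameter at most $\delta$ cover $\Sigma$. It vanishes exactly when $\Sigma$ is relatively compact, and it is subadditive under sums of sets. For a bounded bilinear product,
\begin{equation}\label{K1}
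\alpha(\Sigma_1\Sigma_2)\lesssim\alpha(\Sigma_1)\sup_{\Sigma_2}\|\cdot\|+\alpha(\Sigma_2)\sup_{\Sigma_1}\|\cdot\| .
\end{equation}
Let $\mathcal L$ be a family of linear maps of norm at most $M$, such that $\mathcal Lu$ is relatively compact for each $u$. Then
\begin{equation}\label{K2}
\alpha(\mathcal L\Sigma)\le2M\alpha(\Sigma).
\end{equation}
Indeed, for $\delta>\alpha(\Sigma)$ the set $\Sigma$ lies within distance $\delta$ of a finite set, so $\mathcal L\Sigma$ lies within distance $M\delta$ of a compact set.

\begin{theorem}[\bf Darbo \cite{Da}]\label{darbo}
Let $\cK$ be a nonempty, closed, bounded, convex subset of a Banach space. If $\Phi:\cK\to\cK$ is continuous and $\alpha(\Phi\Sigma)\le\frac12\alpha(\Sigma)$ for all $\Sigma\subset\cK$, then $\Phi$ has a fixed point.
\end{theorem}

\subsection{Paralinearization}
In this subsection $I=\T$, and $M,N$ range over $1,2,4,\dots$. Let $S_N$ be the usual smooth Fourier cutoff, with symbol equal to $1$ on $[-N,N]$ and supported in $[-2N,2N]$. Set $S_{1/2}:=0$ and $P_N:=S_N-S_{N/2}$. A \emph{weight} is a sequence with $\omega_1=1$ and $\omega_N\le\omega_{2N}\le2^K\omega_N$. We put
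\[
|u|_s^2:=\sum_NN^{2s}\omega_N^2\|P_Nu\|_{L^2}^2 .
\]
Constants will depend on $\omega$ only through $K$. By Schur's test, if
\begin{equation}\label{schur}
c_N\lesssim_k\sum_MM^{p}\min\big\{(N/M)^\nu,(M/N)^k\big\}\|P_Mu\|_{L^2}\qquad\text{for all }k\ge0,
\end{equation}
where $c_N\ge0$ and $\nu\ge0$, then $\sum_NN^{2s}\omega_N^2c_N^2\lesssim|u|_{s+p}^2$ for $s>-\nu$. In particular, an operator bounded from $H^{s+p}$ to $H^s$ for all $s\ge-\nu$ is bounded from $|\cdot|_{s+p}$ to $|\cdot|_s$ for $s>-\nu$.

Let $F$ be smooth, and suppose that
\begin{equation}\label{Jb}
\|J\|_\infty+\|J_x\|_\infty+\|J_t\|_{L^\infty L^2}+\|J_t\|_\cT+\|\tn\|_{C^1}\le R .
\end{equation}
Following \cite{Me}, we telescope $F(t,x,S_MJ,\tn)$ in $M$ and obtain
\begin{equation}\label{meyer}
F(t,x,J,\tn)=F(t,x,0,\tn)+\sum_{l=1}^8\cM_lJ_l .
\end{equation}
For a fixed $l$, which we drop from the notation,
\[
\cM u:=\sum_Mm_MP_Mu,\qquad m_M:=\int_0^1(\pa_{J_l}F)(t,x,S_{M/2}J+\tau P_MJ,\tn)\,d\tau .
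\]
The first term in \eqref{meyer} is bounded in every Sobolev space. We also set $\dot\cM u:=\sum_M(\pa_tm_M)P_Mu$ and $m:=(\pa_{J_l}F)(t,x,J,\tn)$.

\begin{lemma}\label{lemM}
Assume \eqref{Jb}, and let $\cN_t$ be defined by a speed of size $R$. The following hold, with constants depending on $R,s,K$.
\begin{itemize}
\item[(i)] For $s>-1$, $|\cM u|_s\lesssim|u|_s$.
\item[(ii)] For $s>0$, $\sum_NN^{2s}\omega_N^2\|P_N\cM u-mP_Nu\|_{L^2}^2\lesssim|u|_{s-1}^2$.
\item[(iii)] For $s>0$, $|\dot\cM u|_s\lesssim|u|_{s+1/2}$. If $\|J_t\|_\infty\le R$, then $|\dot\cM u|_s\lesssim|u|_s$.
\item[(iv)] For $s>0$, $\sum_NN^{2s}\omega_N^2\|P_N\dot\cM u\|_{\cN_t}^2\lesssim\int_0^t|u|_s^2\,dt'$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $J$ is Lipschitz in $x$, the chain rule gives
\[
\|m_M\|_\infty\lesssim1,\qquad \|m_M-m\|_\infty\lesssim M^{-1},\qquad \|\pa_x^km_M\|_\infty\lesssim M^{k-1}\quad(k\ge1).
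\]
Let $u_M:=P_Mu$. If $M/N\notin[\frac18,8]$, then $P_Nu_M=0$, and only the frequencies of $m_M$ comparable with $\max(M,N)$ contribute to $P_N(m_Mu_M)$. Hence
\[
\|P_N(m_Mu_M)\|_{L^2}\lesssim M^{-1}\min\{1,(M/N)^k\}\|u_M\|_{L^2}.
\]
If $M/N\in[\frac18,8]$, then
\[
P_N(m_Mu_M)-mP_Nu_M=[P_N,m_M]u_M+(m_M-m)P_Nu_M
\]
has $L^2$ norm $\lesssim M^{-1}\|u_M\|_{L^2}$. Now \eqref{schur} gives (i), with $(p,\nu)=(0,1)$, and (ii), with $(p,\nu)=(-1,0)$.

By Bernstein's inequality and by the translation invariance of $\cT$,
\[
\|\pa_x^kS_MJ_t\|_\infty\lesssim M^{k+1/2},\qquad \|\pa_x^kS_MJ_t\|_\cT\lesssim M^k\qquad(k\ge0).
\]
The factor $M^{1/2}$ can be dropped if $\|J_t\|_\infty\le R$. By the chain rule, $\pa_x^k\pa_tm_M$ obeys the same bounds. For $N\ge2$ write $P_N=N^{-k}\widetilde P_N\pa_x^k$, where $\widetilde P_N$ is a convolution whose kernel is bounded in $L^1$; for $N=1$ take $k=0$. The Leibniz rule and \eqref{schur} give (iii). Applying \eqref{bil} to each translate in the convolution, we also get
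\[
\|P_N(\pa_tm_M\,u_M)\|_{\cN_t}\lesssim\min\{1,(M/N)^k\}\|u_M\|_{L^2(Q_t)} .
\]
The same Schur test gives (iv).
\end{proof}

\section{Linear well posedness}

\subsection{The beam along Lipschitz curves}
Let $A:=b\,\pa_x^4$, defined on the periodic or hinged functions in $H^4$. It is self-adjoint and nonnegative in $L^2(dx/b)$, and $D(A^{1/2})$ is $H^2(\T)$ or $H^2\cap H^1_0$. Let $(\phi_k)$ be a real orthonormal basis with $A\phi_k=\mu_k^4\phi_k$ and $\mu_k\ge0$. Set $q:=b^{-1/4}$.

\begin{lemma}\label{eig}
The number of indices $k$ with $\mu_k\in[n,n+1]$ is bounded uniformly in $n$. For $\mu_k\ge1$ there are complex functions $\psi_k$ such that, uniformly in $x$ and $k$,
\begin{gather*}
\psi_k=O(1),\qquad \psi_k'=\ii\mu_kq\,\psi_k+O(1),\\
\phi_k=2\operatorname{Re}\psi_k+O(\mu_k^{-1}),\qquad
(\mu_kq)^{-2}\phi_k''=-2\operatorname{Re}\psi_k+O(\mu_k^{-1}).
\end{gather*}
\end{lemma}

\begin{proof}
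Let $\mu\ge1$, and let $\phi\in D(A)$ be a real unit vector with $\|A\phi-\mu^4\phi\|_{L^2}\lesssim\mu^3$. By interpolation, the functions $u_j:=(\mu q)^{-j}\phi^{(j)}$, $0\le j\le4$, are bounded in $L^2$. For $\zeta^4=1$ set $v_\zeta:=\frac14\sum_{j=0}^3\zeta^{-j}u_j$, so that $u_j=\sum_\zeta\zeta^jv_\zeta$ for $j\le3$. Since $u_j'=\mu qu_{j+1}-j(q'/q)u_j$ and $u_4=\mu^{-4}A\phi$,
\begin{equation}\label{ode}
v_\zeta'=\zeta\mu q\,v_\zeta+e_\zeta,\qquad |e_\zeta|\lesssim\sum_{\zeta'}|v_{\zeta'}|+\mu^{-3}|A\phi-\mu^4\phi| .
\end{equation}
The function $v_1+v_{-1}=(u_0+u_2)/2$ vanishes at hinged ends. So, for both boundary conditions,
\[
0=\int_I(v_1^2-v_{-1}^2)'\,dx=2\mu\int_Iq\,(v_1^2+v_{-1}^2)\,dx+O(1).
\]
Together with \eqref{ode}, this bounds $(|v_\zeta|^2)'$ in $L^1$ for all four values of $\zeta$. Hence all the $v_\zeta$, and $\phi$ itself, are bounded in $L^\infty$.

This applies, with $\mu=n$, to every real unit vector in the span of the $\phi_k$ with $\mu_k\in[n,n+1]$. Therefore $\sum_{\mu_k\in[n,n+1]}\phi_k(x)^2\lesssim1$, and integration in $x$ gives the first claim.

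Now take $\phi=\phi_k$ and $\mu=\mu_k$, so that $e_\zeta=O(1)$. Put $L=2\pi$ in the periodic case. Integrating \eqref{ode} from the left for $\zeta=-1$, and from the right for $\zeta=1$, we find
\[
|v_{-1}(x)|\le e^{-c\mu x}|v_{-1}(0)|+C/\mu,\qquad |v_1(x)|\le e^{-c\mu(L-x)}|v_1(L)|+C/\mu .
\]
Thus $v_{-1}(L)$ and $v_1(0)$ are $O(1/\mu)$. So are $v_{-1}(0)$ and $v_1(L)$, either by periodicity or because $v_1=-v_{-1}$ at the ends. Hence $v_{\pm1}=O(1/\mu)$ on $I$, and $\psi_k:=v_\ii=\overline{v_{-\ii}}$ has the required properties.
\end{proof}

We measure solutions of the beam equation with the norm
\[
\|y\|_{\mathcal Y}:=\|(y,y_t,y_{tt})\|_{C([0,T];H^4\times H^2\times L^2)}+\|(y_{xxxx},y_{xxt},y_{tt})\|_\cT .
\]

\begin{proposition}\label{beam}
Let $(y_0,y_1)\in D(A)\times D(A^{1/2})$ and $f\in C(Q_T)\cap C^1([0,T];L^2)$. The solution of $y_{tt}+Ay=f$ with data $(y_0,y_1)$ satisfies
\[
\|y\|_{\mathcal Y}\lesssim\|y_0\|_{H^4}+\|y_1\|_{H^2}+\|f\|_\infty+T\|f_t\|_{L^\infty L^2}.
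\]
\end{proposition}

\begin{proof}
The function $u=y_t$ solves $u_{tt}+Au=f_t$ with data $(y_1,f(0)-Ay_0)$, and $y_{xxxx}=(f-u_t)/b$. The energy estimate for $u$ controls the first part of the norm. It remains to bound $u_t$ and $u_{xx}$ in $\cT$.

By density we may assume that $u$ involves finitely many modes. By Duhamel's formula and Minkowski's inequality, it is enough to treat a solution of $u_{tt}+Au=0$ with data of norm one in $H^2\times L^2$. The finitely many modes with $\mu_k<1$ are harmless. The remaining part of $u$ is
\[
\sum_\pm\sum_{\mu_k\ge1}c_k^\pm e^{\pm\ii\mu_k^2t}\mu_k^{-2}\phi_k,\qquad \|c^\pm\|_{\ell^2}\lesssim1 .
\]
Since $\sum_{\mu_k\ge1}\mu_k^{-2}<\infty$, the errors $O(\mu_k^{-1})$ in Lemma \ref{eig} contribute bounded functions to $u_t$ and $u_{xx}$. So it suffices to prove that
\begin{equation}\label{gram}
\int_0^T\Big|\sum_kc_ke^{\pm\ii\mu_k^2t}\psi_k(\gamma(t))\Big|^2dt\lesssim\sum_k|c_k|^2 .
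\end{equation}
Expand the square. The pairs with $|\mu_k-\mu_l|<1$ contribute $O(\|c\|_{\ell^2}^2)$, by the counting bound. For the other pairs, Lemma \ref{eig} shows that $t\mapsto(\psi_k\overline{\psi_l})(\gamma(t))$ is bounded and has Lipschitz constant $\lesssim|\mu_k-\mu_l|$. One integration by parts gives
\[
\Big|\int_0^Te^{\pm\ii(\mu_k^2-\mu_l^2)t}(\psi_k\overline{\psi_l})(\gamma(t))\,dt\Big|
\lesssim\frac{|\mu_k-\mu_l|}{|\mu_k^2-\mu_l^2|}=\frac1{\mu_k+\mu_l}.
\]
Group the $\mu_k$ in unit intervals. Hilbert's inequality $\sum_{n,m\ge1}|d_nd_m|/(n+m)\le\pi\sum_n|d_n|^2$ then gives \eqref{gram}.
\end{proof}

\subsection{The wave equation with a rough speed}
We start from the transport system
\begin{equation}\label{tr}
(\pa_t\mp\lambda\pa_x)p_\pm=f_\pm,\qquad p(0)=p^0,\qquad p_++p_-=2h\ \text{ on }\pa I .
\end{equation}
Its data form the Banach space $\mathcal E$ of the triples $(p^0,h,f)\in C(I)^2\times C([0,T]\times\pa I)\times\cT^2$ such that $p^0_++p^0_-=2h(0)$ on $\pa I$. We give $\mathcal E$ the norm $\|p^0\|_\infty+\|h\|_\infty+\sqrt T\|f\|_\cT$.

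\begin{lemma}\label{transport}
Let $\lambda\in C(Q_T)$ be $R$-Lipschitz in $x$, with $\Lambda^{-1}\le\lambda\le\Lambda$. Integration along characteristics defines a solution operator $\cS_\lambda:\mathcal E\to C(Q_T)^2$ for \eqref{tr}, whose norm is at most an absolute constant. For each $e\in\mathcal E$, the map $\lambda\mapsto\cS_\lambda e$ is continuous for the uniform topology on this set of functions $\lambda$.
\end{lemma}

\begin{proof}
Follow the characteristic of $p_\pm$ backward from $(t,x)$. If it meets $\pa I$, use $p_\pm=2h-p_\mp$ and continue along the other family. Since $\Lambda T<L$, this happens at most once. The broken curve is $\Lambda$-Lipschitz, so the bound follows from the Cauchy--Schwarz inequality.

The curve and the reflection time depend continuously on $(t,x,\lambda)$, because $\lambda\ge\Lambda^{-1}$. When the curve ends at a corner, the formulas with and without reflection agree, by the definition of $\mathcal E$. So, for continuous $f$, the value $p(t,x)$ is jointly continuous in $(t,x,\lambda)$. The general case follows by density.
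\end{proof}

\begin{proposition}\label{wave}
Let $\lambda$ be a speed of size $R$, and let $T$ be small in terms of $R$ and $\Lambda$. Let $f\in\cT$ and $(w_0,w_1)\in C^1\times C^0$, and let $h$ be continuous with $h(0)=w_1$ on $\pa I$. Then the equation
\begin{equation}\label{peq}
p=\cS_\lambda\big(w_1\pm\lambda(0)w_0',\ h,\ f+\beta_\pm(p_+-p_-)\big),\qquad
\beta_\pm:=\frac{\lambda\lambda_x\pm\lambda_t}{2\lambda},
\end{equation}
has a unique solution $p\in C(Q_T)^2$. One has $p_\pm=w_t\pm\lambda w_x$, where $w\in C^1(Q_T)$ solves
\[
w_{tt}=(\lambda^2w_x)_x+f,\qquad (w,w_t)(0)=(w_0,w_1),\qquad w_t=h\ \text{ on }\pa I,
\]
and $\|w\|_{C^1}\lesssim\|w_0\|_{C^1}+\|w_1\|_\infty+\|h\|_\infty+\sqrt T\|f\|_\cT$, with a constant independent of $R$.
\end{proposition}

\begin{proof}
The right side of \eqref{peq} has Lipschitz constant $C_R\sqrt T$ in $p$. This gives existence, uniqueness and the bound for $p$. Set $v_1:=(p_++p_-)/2$ and $v_2:=(p_+-p_-)/(2\lambda)$. The sum and the difference of the two transport equations read, in the sense of distributions,
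\[
\pa_tv_1=\pa_x(\lambda^2v_2)+f,\qquad \pa_t(\lambda v_2)-\lambda\pa_xv_1=\lambda_tv_2 .
\]
Test the second one with $\varphi/\lambda\in H^1_0(Q_T)$, where $\varphi$ is a test function. We get $\pa_tv_2=\pa_xv_1$. Hence $w:=w_0+\int_0^tv_1\,dt'$ satisfies $w_x=v_2$ and solves the problem.
\end{proof}

\begin{lemma}\label{L2}
Let $\lambda$ be a speed of size $R$ on $\T$. Suppose that $\zeta,\Theta_x\in H^1(Q_T)$ and
\[
\Theta_t=\zeta+g,\qquad \zeta_t=\lambda^2\Theta_{xx}+f .
\]
Then
\[
\|(\zeta,\Theta_x)(t)\|_{L^2}\le C_R\big(\|(\zeta,\Theta_x)(0)\|_{L^2}+\|f\|_{\cN_t}+\|g_x\|_{L^2(Q_t)}\big).
\]
On $[0,L]$, if $g=0$ and $\Theta=0$ on $\pa I$, the same bound holds with $\|f\|_{L^2(Q_t)}$ in place of $\|f\|_{\cN_t}$.
\end{lemma}

\begin{proof}
The functions $p_\pm=\zeta\pm\lambda\Theta_x$ satisfy
\[
(\pa_t\mp\lambda\pa_x)p_\pm=f\pm\lambda g_x+(\pm\lambda_t-\lambda\lambda_x)\Theta_x .
\]
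We integrate along almost every characteristic and use \eqref{bil}. This gives
\[
\|p(t)\|_{L^2}^2\le C_R\Big(\|p(0)\|_{L^2}^2+\|f\|_{\cN_t}^2+\|g_x\|_{L^2(Q_t)}^2+\int_0^t\|p\|_{L^2}^2\,dt'\Big),
\]
and Gronwall's lemma applies. Continuity of $\lambda_x$ was not used. So the second claim follows on $\R/2L\Z$, after extending $\lambda$ evenly and $\Theta,f$ oddly.
\end{proof}

\section{Modified energy}

Let $U\in C([0,T];\cX)$ solve \eqref{sys}, with $\|U(t)\|_\cX\le R$. Then $J$ and $J_x$ are continuous, and the equations give $J_t\in C([0,T];L^2)$. Hence Proposition \ref{beam} applies with
\[
f=f_1:=F_1+\sB y,
\]
and for any $\Lambda$ we obtain \eqref{Jb}, with $C_R$ in place of $R$. If moreover $a\ge1/R$, then $\sqrt a$ is a speed of size $C_R$, for a suitable $\Lambda=\Lambda(R)$.

\subsection{The difference of two solutions}

\begin{proposition}\label{uniq}
Two solutions of \eqref{sys} in $C([0,T];\cX)$ with the same datum coincide, provided that $a>0$ for one of them.
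\end{proposition}

\begin{proof}
It suffices to prove this for a short time. Let $(Y,\Theta)$ be the difference, and set
\[
E:=\|Y\|_{H^2}^2+\|Y_t\|_{L^2}^2+\|\Theta\|_{H^1}^2+\|\Theta_t\|_{L^2}^2 .
\]
The two values of $\tn$ differ by $O(\sqrt E)$. Therefore
\[
Y_{tt}+AY=b\,\kappa\,\Theta_{xx}+e_1,\qquad \Theta_{tt}=\bar a\,\Theta_{xx}+e_2,\qquad \|e_i\|_{L^2}^2\lesssim E .
\]
Here $b\kappa$ and $\bar a$ are the averages of $\pa_{\theta_{xx}}F_1$ and $\pa_{\theta_{xx}}F_2$ over the segment joining the two solutions. By \eqref{Jb}, $\kappa$ and $\kappa_x$ are bounded, $\kappa_t\in L^\infty L^2$, and $\sqrt{\bar a}$ is a speed for a short time. Lemma \ref{L2} gives
\begin{equation}\label{u1}
\|\Theta(t)\|_{H^1}^2+\|\Theta_t(t)\|_{L^2}^2\lesssim\int_0^tE\,dt' .
\end{equation}
Multiply the first equation by $Y_t/b$ and integrate by parts, using that $Y_t,Y_{xx},\Theta_t$ vanish on $\pa I$. We find
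\[
\frac d{dt}\int_I\Big(\frac{Y_t^2}{2b}+\frac{Y_{xx}^2}2+\kappa\Theta_xY_x\Big)dx
=\int_I\Big(\frac{e_1Y_t}b+\kappa_t\Theta_xY_x-\kappa_x\Theta_xY_t-\Theta_t(\kappa Y_x)_x\Big)dx .
\]
The right side is $O(E)$, since $\|Y_x\|_{L^\infty}\lesssim\|Y\|_{H^2}$. The cross term on the left is at most $\e E+C_\e\|\Theta_x\|_{L^2}^2$ in absolute value. With \eqref{u1} and $\|Y(t)\|_{L^2}^2\le\int_0^tE\,dt'$, we get $E(t)\lesssim\int_0^tE\,dt'$. Hence $E=0$.
\end{proof}

\subsection{Sobolev estimates}
On $\T$ we set
\[
E_b:=|y|_r+|y_t|_{r-2},\qquad E_w:=|\theta|_\s+|\theta_t|_{\s-1},\qquad E:=1+E_b+E_w .
\]

\begin{proposition}\label{tame}
Let $U\in C([0,T];\cX)$ solve the periodic problem, with $\|U(t)\|_\cX\le R$ and $a\ge1/R$. Assume one of the following:
\begin{itemize}
\item[(a)] $(r,\s)=(4,3)$ and the weight $\omega$ is bounded;
\item[(b)] $(r,\s)\in\cR$, $U$ is smooth and, if $r-\s>1$, also $\|J_t\|_\infty\le R$.
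\end{itemize}
Then $E(t)\le CE(0)$ on $[0,T]$. The constant depends only on $R,r,\s,K,b,F_1,F_2,G$ and on finitely many Sobolev operator norms of $\sB$ and $\sC$.
\end{proposition}

\begin{proof}
In both cases $E$ is finite and continuous, and $-1\le r-\s\le2$. Let $s_*:=\min(r,\s)\ge3$. By \eqref{meyer} and Lemma \ref{lemM}(i),
\begin{equation}\label{basic}
|J|_{s_*-2}+|f_1|_{s_*-2}+|\theta_{tt}|_{s_*-2}\lesssim E .
\end{equation}
The components of $J$ are $Dy$ and $D\theta$, with $D\in\{1,\pa_x,\pa_x^2,\pa_t\}$. Set
\begin{gather*}
\mathcal I(t):=E(0)+\Big(\int_0^tE^2dt'\Big)^{1/2},\\
\ell_b:=|y|_{\s-1}+|y_t|_{\s-3}\le E_b,\qquad \ell_w:=|\theta|_{r-2}+|\theta_t|_{r-3}\le E_w .
\end{gather*}

\smallskip
\noindent\emph{Step 1: the wave.} By \eqref{meyer} for $F_2$,
\[
\theta_{tt}=\cM_a\theta_{xx}+\sum_D\cM_DDy+f^0,\qquad |f^0|_{\s-1}\lesssim E,
\]
where the function $m$ associated with $\cM_a$ is $a$. We use the beam equation to write each $Dy$ as a time derivative. Let $\cG:=\pa_x^{-4}b^{-1}$, where $\pa_x^{-4}$ annihilates constants, and let $\bar y$ be the mean of $y$. Then
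\[
y=z-\cG y_{tt},\qquad z:=\bar y+\cG f_1,\qquad |z|_{\s+1}\le|z|_{s_*+2}\lesssim E .
\]
Define
\[
(\xi_D,\eta_D,z_D,\tilde z_D):=
\begin{cases}
(-D\cG y_t,\ -D\cG y,\ Dz,\ 0)&\text{if }D\ne\pa_t,\\
(y,\ -\cG y_t,\ 0,\ z)&\text{if }D=\pa_t .
\end{cases}
\]
In each case $Dy=\pa_t\xi_D+z_D$ and $\xi_D=\pa_t\eta_D+\tilde z_D$, with
\begin{equation}\label{corr}
|\xi_D|_{\s-1}+|\eta_D|_{\s+1}\lesssim\ell_b,\qquad |z_D|_{\s-1}+|\tilde z_D|_\s\lesssim E .
\end{equation}
The new unknowns
\[
\Theta:=\theta-\sum_D\cM_D\eta_D,\qquad \zeta:=\theta_t-\sum_D\cM_D\xi_D
\]
satisfy
\[
\Theta_t=\zeta+g,\qquad \zeta_t=\cM_a\Theta_{xx}+f-\sum_D\dot\cM_D\xi_D,
\]
where
\[
g:=\sum_D\big(\cM_D\tilde z_D-\dot\cM_D\eta_D\big),\qquad
f:=f^0+\sum_D\big(\cM_Dz_D+\cM_a\pa_x^2\cM_D\eta_D\big).
\]
By \eqref{corr} and Lemma \ref{lemM}(i), (iii), we have
\[
|g|_\s+|f|_{\s-1}\lesssim E,\qquad |\Theta-\theta|_\s+|\zeta-\theta_t|_{\s-1}\lesssim\ell_b .
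\]
Apply Lemma \ref{L2} to $(P_N\Theta,P_N\zeta)$, with $\lambda=\sqrt a$. The source in the second equation is
\[
(P_N\cM_a-aP_N)\Theta_{xx}+P_Nf-\sum_DP_N\dot\cM_D\xi_D .
\]
Square the resulting bound, multiply by $N^{2\s-2}\omega_N^2$ and sum over $N$. Lemma \ref{lemM}(ii), (iv) with $s=\s-1$ gives $|\zeta|_{\s-1}+|\Theta_x|_{\s-1}\lesssim\mathcal I$. Since also $\|\Theta\|_{L^2}\le C_R$, we conclude that
\begin{equation}\label{Ew}
E_w\lesssim\mathcal I+\ell_b .
\end{equation}

\smallskip
\noindent\emph{Step 2: the beam.} Let $A_1:=1+A$. By \eqref{meyer} for $F_1$, with new operators $\cM_D$ and a new $f^0$,
\[
y_{tt}+A_1y=f^0+v,\qquad v:=\sum_D\cM_DD\theta,\qquad |f^0|_{r-2}\lesssim E,\quad |v|_{r-4}\lesssim\ell_w .
\]
We have $v_t=\sum_D(\dot\cM_DD\theta+\cM_DD\theta_t)$. Split $v_t=v^1+v^2$, where $v^1:=\cM_{\pa_x^2}\theta_{xxt}$ if $r-\s>1$, and $v^1:=0$ otherwise. We claim that
\begin{equation}\label{vv}
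|v^1|_{r-6}\lesssim\ell_w,\qquad |v^2|_{r-4}+|\pa_tv^1|_{r-6}\lesssim E .
\end{equation}
The terms $\cM_DD\theta_t$ with $D\ne\pa_x^2$ are controlled by \eqref{basic} and $E_w$, since $r-4\le s_*-2$. If $r-\s\le1$, Lemma \ref{lemM} bounds the other terms by
\[
|\cM_{\pa_x^2}\theta_{xxt}|_{r-4}\lesssim|\theta_t|_{r-2}\le E,\qquad
|\dot\cM_DD\theta|_{r-7/2}\lesssim|D\theta|_{r-3}\lesssim E .
\]
If $r-\s>1$, then $\s>7/2$, $r>9/2$ and $J_t$ is bounded. In this case Lemma \ref{lemM} gives
\begin{gather*}
|\dot\cM_DD\theta|_{r-4}\lesssim|D\theta|_{r-4}\lesssim E,\qquad |v^1|_{r-5}\lesssim|\theta_t|_{r-3}\le\ell_w,\\
|\pa_tv^1|_{r-6}\le|\dot\cM_{\pa_x^2}\theta_{xxt}|_{\s-3}+|\cM_{\pa_x^2}\pa_x^2\theta_{tt}|_{\s-4}
\lesssim|\theta_t|_{\s-1}+|\theta_{tt}|_{\s-2}\lesssim E .
\end{gather*}
This proves \eqref{vv}.

The unknowns $Y:=y-A_1^{-1}v$ and $Z:=y_t-A_1^{-1}v^1$ satisfy
\[
Y_t=Z-A_1^{-1}v^2,\qquad Z_t=-A_1Y+f^0-A_1^{-1}\pa_tv^1 .
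\]
By ellipticity, $\|A_1^{s/4}u\|_{L^2}$ is equivalent to $\|u\|_{H^s}$ for every real $s$. So the homogeneous flow is bounded on all the spaces $H^s\times H^{s-2}$, and $A_1^{-1}$ gains four derivatives. By \eqref{schur}, both facts hold in the weighted norms as well. Duhamel's formula and \eqref{vv} give $|Y|_r+|Z|_{r-2}\lesssim\mathcal I$. Hence
\begin{equation}\label{Eb}
E_b\lesssim\mathcal I+\ell_w .
\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.} If $r-\s\ge0$, then $\ell_b$ involves at least one derivative less than $E_b$. Separating low and high frequencies gives $\ell_b\le\e E_b+C_{\e,R}$. If $r-\s<0$, we get $\ell_w\le\e E_w+C_{\e,R}$ in the same way. In both cases \eqref{Ew} and \eqref{Eb} imply $E\lesssim\mathcal I$, and Gronwall's lemma concludes the proof.
\end{proof}

\section{Nonlinear well posedness}

\subsection{Solutions in $H^4\times C^3$}
Here $\sB=\sC=0$. We fix $\rho$, and all data satisfy Hypothesis \ref{hyp} and \eqref{size}. Let $X_T$ be the Banach space of the pairs $(y,\theta)$ that satisfy the boundary conditions and have finite norm
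\[
\|y\|_{\mathcal Y}+\|(\theta,\theta_t,\theta_{tt})\|_{C([0,T];C^3\times C^2\times C^1)} .
\]
Let $\cK(U_0)$ be the closed convex set of the elements with norm at most $R$ and $U(0)=U_0$. We separate the lower and the top order quantities:
\[
\mathbf j:=(J,y_{xxx},y_{xt},\theta_{xt},\tn,\dot\tn),\qquad
\mathbf z:=(y_{xxxx},y_{xxt},y_{tt},\theta_{xxx},\theta_{xxt},\theta_{tt}).
\]
The norm of $X_T$ controls $\mathbf z$ in $\cT\cap C([0,T];L^2)$. By the inequality $\|u_x\|_{L^\infty}\lesssim\|u\|_{L^2}^{1/4}\|u\|_{H^2}^{3/4}$, applied to time increments of $y_{xx}$ and $y_t$,
\begin{equation}\label{hold}
\|\mathbf j\|_{C^{1/4}(Q_T)}\le C_R\qquad\text{on }\cK(U_0).
\end{equation}
So, if $T$ is small in terms of $R$, we have $\|\mathbf j\|_\infty\le C_\rho$ and $1/(2\rho)\le a\le C_\rho$, with $C_\rho$ independent of $R$. This fixes $\Lambda=\Lambda(\rho)$, before $R$ is chosen.

Given $(y,\theta)\in\cK(U_0)$, we evaluate $F_1$, $F_2$, $a$ and the function $h$ of \eqref{defh} on it. We set $\lambda:=\sqrt a$, and we write the total $x$-derivative of $F_2$ as
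\[
(F_2)_x=a\,\theta_{xxx}+g .
\]
The chain rule shows the following two facts.
\begin{itemize}
\item[(L)] $F_1,F_2,\lambda,g,h$ are smooth functions of $(t,x,\mathbf j)$.
\item[(T)] The total derivatives $(F_1)_t,g_x,\lambda_t,\lambda_x$ are affine in $\mathbf z$, with coefficients that are smooth functions of $(t,x,\mathbf j)$. The only component of $\mathbf z$ that appears in $\lambda_x$ is $\theta_{xxx}$.
\end{itemize}
In particular, $\lambda$ is a speed of size $C_R$.

We define $\Phi(y,\theta):=(\hat y,\hat\theta)$ as follows. Propositions \ref{beam} and \ref{wave} provide solutions of
\begin{align*}
\hat y_{tt}+A\hat y&=F_1, & (\hat y,\hat y_t)(0)&=(y_0,y_1),\\
w_{tt}&=(aw_x+g)_x, & (w,w_t)(0)&=(\theta_0'',\theta_1''),\qquad w_t=h\ \text{ on }\pa I .
\end{align*}
The corner condition $h(0)=\theta_1''$ is part of Hypothesis \ref{hyp}. We then solve $\hat\theta_{xx}=w$. In the hinged case we impose $\hat\theta=0$ on $\pa I$. In the periodic case $w$ has zero mean, and we fix the mean of $\hat\theta$ by $\frac{d^2}{dt^2}\int\hat\theta\,dx=\int F_2\,dx$ and by the data. In both cases $(\hat\theta,\hat\theta_t)(0)=(\theta_0,\theta_1)$, and
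\begin{equation}\label{thtt}
\hat\theta_{xtt}=aw_x+g-\frac1{|I|}\int_I(aw_x+g)\,dx .
\end{equation}

\begin{lemma}\label{Phi}
There are $R$ and $T$, depending only on $\rho$, for which the following hold.
\begin{itemize}
\item[(i)] Each $\cK(U_0)$ is nonempty, and $\Phi$ maps it into itself.
\item[(ii)] Let $\mathcal D$ be a set of data that is compact in $\cX$, and let $\cK:=\bigcup_{U_0\in\mathcal D}\cK(U_0)$. Then $\Phi$ is continuous on $\cK$, and $\alpha(\Phi\Sigma)\le\frac12\alpha(\Sigma)$ for all $\Sigma\subset\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The construction above with $F_1=F_2=g=0$, $a=1$ and $h=\theta_1''$ gives an element of $X_T$ with datum $U_0$ and norm at most $C_\rho$. So $\cK(U_0)\ne\emptyset$ if $R\ge C_\rho$. By (L), (T), \eqref{thtt} and Propositions \ref{beam} and \ref{wave},
\[
\|\Phi(y,\theta)\|_{X_T}\le C_\rho\big(1+T\|(F_1)_t\|_{L^\infty L^2}+\sqrt T\|g_x\|_\cT\big)\le C_\rho+C_R\sqrt T .
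\]
We take $R=2C_\rho$, and then $T$ small.

(ii) Let a sequence converge in $\cK$. The quantities in (L) converge uniformly, and those in (T) converge in $\cT\cap C([0,T];L^2)$. So $\hat y$ converges, by Proposition \ref{beam}. Write \eqref{peq} as $p_n=\cS_{\lambda_n}e_n$ along the sequence, and as $p=\cS_\lambda e$ for the limit element. By Lemma \ref{transport},
\[
\|p_n-p\|_\infty\le\|\cS_{\lambda_n}(e_n-e)\|_\infty+\|(\cS_{\lambda_n}-\cS_\lambda)e\|_\infty
\le C_R\sqrt T\|p_n-p\|_\infty+o(1).
\]
Thus $p_n\to p$, and $\Phi$ is continuous.

Now let $(y,\theta)$ range over $\Sigma$. For a quantity $u$ depending on $(y,\theta)$, let $\alpha_Z(u)$ be the measure of noncompactness of its range in the space $Z$. By \eqref{hold} and the Arzel\`a--Ascoli theorem, every smooth function of $(t,x,\mathbf j)$ has relatively compact range in $C(Q_T)$. So (T) and \eqref{K1} give
\[
\alpha_{CL^2}\big((F_1)_t\big)+\alpha_\cT(g_x)+\alpha_\cT(\beta_\pm)\le C_R\,\alpha(\Sigma).
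\]
The data and $F_1$ have relatively compact range. Hence Proposition \ref{beam} gives $\alpha_{\mathcal Y}(\hat y)\le C_RT\alpha(\Sigma)$.

By Lemma \ref{transport} and the relative compactness of the range of $\lambda$, we may apply \eqref{K2} to the family $\{\cS_\lambda\}$. The first two entries in \eqref{peq} have relatively compact range. Therefore
\[
\alpha_{C^0}(p)\lesssim\sqrt T\,\alpha_\cT\big(g_x+\beta_\pm(p_+-p_-)\big)\le C_R\sqrt T\big(\alpha(\Sigma)+\alpha_{C^0}(p)\big).
\]
For small $T$ we absorb the last term. The function $\hat\theta$ is recovered linearly from $p$, with coefficients and sources of relatively compact range; see \eqref{thtt}. So $\alpha(\Phi\Sigma)\le C_R\sqrt T\alpha(\Sigma)$, and we decrease $T$ once more.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmX}}]
By Lemma \ref{Phi} and Theorem \ref{darbo}, $\Phi$ has a fixed point $(y,\theta)\in\cK(U_0)$. It solves the beam equation. Since $w=\theta_{xx}$, it also satisfies $\pa_x^2(\theta_{tt}-F_2)=0$. In the periodic case, $\theta_{tt}-F_2$ has zero mean. In the hinged case, $\theta_{xxt}=h$ on $\pa I$, so \eqref{defh} and Hypothesis \ref{hyp} give $F_2=0=\theta_{tt}$ there. In both cases $\theta_{tt}=F_2$. Uniqueness is Proposition \ref{uniq}.

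Let $U_0^n\to U_0$ in $\cX$, and let $\Sigma$ be the set of the corresponding fixed points. Since $\Phi\Sigma=\Sigma$, Lemma \ref{Phi}(ii) forces $\alpha(\Sigma)=0$. Every subsequential limit in $X_T$ is a fixed point with datum $U_0$. By uniqueness, the whole sequence converges to the solution with that datum.

Finally, $T$ can be chosen uniformly for initial times in a bounded interval, and a solution satisfies the compatibility conditions at every time. This gives the continuation criterion.
\end{proof}

\subsection{Solutions in Sobolev spaces}

\begin{proof}[{\bf Proof of Theorem \ref{thmS}}]
Since $\cH^{r,\s}\subset\cH^{4,\s_0}\subset\cX$, uniqueness follows from Proposition \ref{uniq}.

\smallskip
\noindent\emph{Approximation.} For large dyadic $n$, replace $U_0,\sB,\sC$ by $S_nU_0$, $S_n\sB S_n$, $S_n\sC S_n$. Then $a(0,\cdot)\ge1/(2\rho)$. The new operators have the form $u\mapsto\sum_je_j(x)\int g_ju\,dx$, with finitely many trigonometric polynomials $e_j,g_j$. They can be included in $F_1,F_2$ by enlarging $\tn$. So Theorem \ref{thmX} gives a maximal solution $U^n$ with $a>0$.

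From now on we regard these operators as $\sB$ and $\sC$ again. Their Sobolev operator norms are bounded uniformly in $n$. Apply Proposition \ref{tame}(a) with $\omega_N=\min(N,N_0)^K$, and let $N_0\to\infty$. Since $K$ is arbitrary, $U^n$ is smooth in $x$, and then also in $t$ by the equations.

\smallskip
\noindent\emph{A uniform time.} Suppose that $\|U^n\|_\cX\le R$ and $a\ge1/R$ on $[0,t]$, where $t\le1$ and $R\ge\rho$. Proposition \ref{tame}(b) with $\omega=1$ bounds $U^n$ in $\cH^{4,\s_0}$ by $C_R$. By the equations, $U^n$ is $C_R$-Lipschitz in time with values in $\cH^{2,2}$. Since $\s_0>7/2$, interpolation shows that $(\theta^n,\theta^n_t)$ is H\"older continuous in time with values in $C^3\times C^2$. So are $a$ and $f_1$, with values in $C^0$. Using Proposition \ref{beam} for $y^n$, we obtain on $[0,t]$
\[
\|U^n\|_\cX\le C_\rho+C_Rt^\e,\qquad a\ge\frac1{2\rho}-C_Rt^\e,
\]
for some $\e>0$. Take $R=2C_\rho+4\rho$. A continuity argument and the continuation criterion give $T=T(\rho)>0$ such that all the $U^n$ exist on $[0,T]$ and obey the assumed bounds there.

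\smallskip
\noindent\emph{Compactness.} Let $U_0$ range over a set $\mathcal D$ of data as in the statement, compact in $\cH^{r,\s}$. There is a weight with $K=1$ and $\omega_N\to\infty$ for which $E(0)$ is bounded on $\mathcal D$. Proposition \ref{tame}(b) bounds $E(t)$ for $U^n$, uniformly in $t$, $n$ and $U_0$. If $r-\s>1$, we first apply it with the exponents $(\s+1,\s)$. This bounds $\|J_t\|_\infty$, because $\s+1>9/2$.

The weighted space embeds compactly in $\cH^{r,\s}$, and the $U^n$ are uniformly Lipschitz in time with values in $\cH^{2,2}$. By the Arzel\`a--Ascoli theorem, they all lie in one compact subset of $C([0,T];\cH^{r,\s})$. A subsequential limit as $n\to\infty$ solves \eqref{sys}, has $a\ge1/R$, and lies in the same compact set. This proves existence. Taking for $\mathcal D$ a convergent sequence together with its limit, we obtain continuous dependence from compactness and uniqueness.
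\end{proof}

\section{Ill posedness}

\subsection{The periodic problem}
We begin with the resonance behind the condition $r\ge4$.

\begin{lemma}\label{res}
Let $\e=\e_k>0$ tend to $0$ as $k\to\infty$. For large integers $k$, the equation
\begin{equation}\label{hill}
\theta_{tt}=\big(1+\e\cos(kx+k^2t)\big)\theta_{xx}
\end{equation}
has a complex solution, $2\pi$-periodic in $x$, of the form
\[
\theta=\sum_{j\in\Z}c_je^{\ii k^2(\tau_jt+\xi_jx)},\qquad
\xi_j=\frac12+\frac{2j+1}{2k},\qquad \tau_j=\xi_0+j+z,
\]
with $|c_j|\lesssim2^{-|j|}$, $|c_0|\ge1$ and $z=\e(-\ii/8+o(1))$.
\end{lemma}

\begin{proof}
The frequencies $k^2\xi_j=k(k+1)/2+jk$ are distinct integers. With $u_j:=\xi_j^2c_j$, equation \eqref{hill} becomes
\begin{equation}\label{rec}
(\tau_j^2-\xi_j^2)c_j=\tfrac\e2(u_{j-1}+u_{j+1}),\qquad j\in\Z .
\end{equation}
Let $|z|\le1/10$ and $j\ne0,-1$. For large $k$ we have $|\tau_j|\ge1$ and $|\xi_j|\le|\tau_j|/2$. Consider, for these $j$,
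\[
u_j=\frac\e2\,\frac{\xi_j^2}{\tau_j^2-\xi_j^2}\,(u_{j-1}+u_{j+1}).
\]
The fraction containing $\xi_j$ has modulus at most $1/3$. A Neumann series in the norm $\sup_j2^{|j|}|u_j|$ gives
\[
u_j=O(\e2^{-|j|})\,u_0\quad(j\ge1),\qquad u_j=O(\e2^{-|j|})\,u_{-1}\quad(j\le-2),
\]
with coefficients holomorphic in $z$. For these $j$ we define $c_j$ by \eqref{rec}; then $u_j=\xi_j^2c_j$.

Since $\tau_0=\xi_0+z$ and $\tau_{-1}=-\xi_{-1}+z$, the two remaining equations are
\[
\Big(\frac{2z}{\xi_0}+\frac{z^2}{\xi_0^2}+O(\e^2)\Big)u_0=\frac\e2u_{-1},\qquad
\Big(-\frac{2z}{\xi_{-1}}+\frac{z^2}{\xi_{-1}^2}+O(\e^2)\Big)u_{-1}=\frac\e2u_0 .
\]
Put $z=\e\nu$. The determinant, divided by $\e^2$, converges to $-16\nu^2-\frac14$ uniformly for $|\nu|\le1$. By Hurwitz's theorem it has a zero $\nu_k\to-\ii/8$. We take $u_0=1$, and the first equation gives $u_{-1}=O(1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmI}}]
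The following five cases cover the complement of $\cR$. In each one we name the nonzero $\mathtt P_i$.

\smallskip
\noindent\emph{Case $r<4$.} Take $\mathtt P_2=y_{xx}\theta_{xx}$. Let $0<\delta<\min(1,4-r)$ and $\e=k^{\delta-2}$. The free beam wave $y=-\e k^{-2}\cos(kx+k^2t)$ has norm $O(k^{r-4+\delta})$ in $H^r\times H^{r-2}$, and the equation for $\theta$ is \eqref{hill}.

Multiply the solution of Lemma \ref{res} by $\exp(-k^{\delta/4})$. Its data tend to zero in $C^\infty$. At time $t_k=k^{-\delta/2}$, its Fourier coefficient of index $k^2\xi_0$ has modulus at least $\exp(k^{\delta/2}/9-k^{\delta/4})$. This exceeds every power of $k$. Either the real or the imaginary part gives the required solution.

\smallskip
\noindent\emph{Case $5/2\le\s\le7/2$.} Take $\mathtt P_2=\theta_{xx}^2$ and $y=0$. If $\lambda>0$ solves $\lambda_t=\lambda\lambda_x$, then $w:=(\lambda^2-1)/2$ satisfies
\[
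w_t=(\lambda^3/3)_x,\qquad w_{tt}=(w+w^2)_{xx}.
\]
Suppose that $w(0)$ has zero mean. Define $\theta$ by $\theta_{xx}=w$ and $\frac{d^2}{dt^2}\int\theta\,dx=\int w^2dx$, with $\theta_0$ and $\theta_1$ of zero mean. This gives a solution of \eqref{model} with $a=\lambda^2$.

Let $\chi\in C_c^\infty(-1,1)$ be even, nonincreasing in $|x|$ and equal to $1$ near $0$. On $[-\pi,\pi]$ put $\psi_k:=k^{-3/4}\sum_{j=1}^k\chi(2^jx)$. Its Fourier coefficients are $O\big(k^{-3/4}\min\{\langle n\rangle^{-1},2^k\langle n\rangle^{-2}\}\big)$, so $\|\psi_k\|_{H^{1/2}}^2\lesssim k^{-1/2}$. Let $v_k$ be the zero-mean primitive of $\psi_k$ minus its mean. Take the initial value $\lambda_0=c_k(1+v_k)$, where $c_k\to1$ is fixed by $\int\lambda_0^2\,dx=2\pi$. Then $\lambda_0\to1$ in the algebra $H^{3/2}$, so $(\theta_0,\theta_1)\to0$ in $H^{7/2}\times H^{5/2}$.

The solution is given by $\lambda(t,x-t\lambda_0(x))=\lambda_0(x)$. It is smooth for $t<T_k:=1/\max\lambda_0'\sim k^{-1/4}$. The maximum of $\lambda_0'$ is attained on an interval, which collapses to a point at time $T_k$. So, as $t\uparrow T_k$, $w(t)$ converges in $L^2$ to a function with a jump. Such a function is not in $H^{1/2}$. Hence $\|\theta(t)\|_{H^{5/2}}\to\infty$, and we choose $t_k$ close to $T_k$.

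\smallskip
\noindent\emph{Case $\s<5/2$.} Choose an even $p$ such that $H^{\s-2}$ does not embed in $L^p$, and take $\mathtt P_1=\theta_{xx}^p$. Let $\theta=\vartheta_k(x+t)$, where $\vartheta_k$ is smooth, $\|\vartheta_k\|_{H^\s}\to0$ and $\|\vartheta_k''\|_{L^p}\to\infty$. If $y$ has zero data, then $\int y(t)\,dx=\frac12t^2\|\vartheta_k''\|_{L^p}^p$. It suffices to let $t_k\to0$ slowly.

\smallskip
\noindent\emph{Case $r>\s+2$.} Take $\mathtt P_1=\theta\theta_{xx}$, zero data for $y$, and
\[
\theta=k^{-\delta}\big(1+k^{-\s}\cos k(x+t)\big).
\]
The $k$-th Fourier coefficient of $y$ solves $\ddot y_k+k^4y_k=-\frac12k^{2-\s-2\delta}e^{\ii kt}$. At time $t_k=\pi/(k^2+k)$ this gives
\[
|\dot y_k-\ii k^2y_k|=\frac{k^{2-\s-2\delta}}{k^2+k}.
\]
So $\|U(t_k)\|_{\cH^{r,\s}}\gtrsim k^{r-2-\s-2\delta}$, which diverges if $\delta>0$ is small.

\smallskip
\noindent\emph{Case $r<\s-1$.} Take $\mathtt P_2=yy_{xx}$, zero data for $\theta$, and
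\[
y=k^{-\delta}\big(1+k^{-r}\cos(kx+k^2t)\big).
\]
Now $\ddot\theta_k+k^2\theta_k=-\frac12k^{2-r-2\delta}e^{\ii k^2t}$. At the same time $t_k$ we get $|\dot\theta_k-\ii k\theta_k|=k^{2-r-2\delta}/(k^2+k)$. So $\|U(t_k)\|_{\cH^{r,\s}}\gtrsim k^{\s-1-r-2\delta}$, which diverges if $\delta>0$ is small.
\end{proof}

\subsection{The hinged problem}

\begin{proof}[{\bf Proof of Proposition \ref{propH}}]
Fix $0\le\varphi\in C_c^\infty(0,\pi)$, not identically zero. The free hinged beam with data $(\varphi\sin kx,0)$ is
\[
y^k=\sum_{j\ge1}d_{j,k}\sin(jx)\cos(j^2t),\qquad |d_{j,k}|\lesssim_m\langle j-k\rangle^{-m}\ \ \forall m,\qquad d_{k,k}\to d_\infty>0 .
\]
In particular $\|\pa_x^ly^k\|_\infty\lesssim k^l$. Since $|j^2-k^2|\ge k$ for $j\ne k$, every $\chi\in C_c^\infty(0,\tau)$ satisfies
\begin{equation}\label{bt}
\int\chi(t)e^{\ii k^2t}y^k_x(t,0)\,dt=\tfrac12k\,d_{k,k}\int\chi\,dt+O(1).
\end{equation}
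So $y_x^{k_0}(\cdot,0)$ does not vanish identically on $(0,\tau)$ if $k_0$ is large. Fix such a $k_0$, and fix $\chi$ with $\int\chi(t)y_x^{k_0}(t,0)\,dt\ne0$.

Let $f$ be smooth and even in $x$, and let $\theta$ solve $\theta_{tt}-\theta_{xx}=f$ on $[0,\pi]$ with zero initial and boundary values. Odd reflection gives, for $0<x<\tau$,
\[
(\theta_t-\theta_x)(\tau,x)=\int_0^\tau\operatorname{sgn}(x-\tau+t)\,f(t,x-\tau+t)\,dt .
\]
Therefore
\begin{align*}
\mathcal L_k(f)&:=\int(\theta_t-\theta_x)(\tau,x)\,\chi(\tau-x)e^{\ii k^2(\tau-x)}dx\\
&\phantom{:}=\int_0^\tau\!\!\int_\R\operatorname{sgn}(x)f(t,x)\chi(t-x)e^{\ii k^2(t-x)}dx\,dt .
\end{align*}
The first expression shows that $|\mathcal L_k(f)|\lesssim k^{2-2\s}\|(\theta,\theta_t)(\tau)\|_{H^\s\times H^{\s-1}}$. For $f=y_x^{k_0}y_x^k$, three integrations by parts in $x$ in the second expression give
\[
\mathcal L_k(f)=\frac2{\ii k^2}\int_0^\tau f(t,0)\chi(t)e^{\ii k^2t}dt+O(k^{-2}).
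\]
By \eqref{bt} with the test function $\chi\,y_x^{k_0}(\cdot,0)$, we get $|\mathcal L_k(y_x^{k_0}y_x^k)|\gtrsim k^{-1}$.

Now take $y=k^{-\delta}(y^{k_0}\pm k^{-r}y^k)$ and zero data for $\theta$. The data tend to zero in $\cH^{r,\s}$. The solution is global and smooth, because $y_x^2$ vanishes to infinite order at the two corners. The sources for the two signs differ by $4k^{-r-2\delta}y_x^{k_0}y_x^k$. Hence, for one of the signs,
\[
\|U(\tau)\|_{\cH^{r,\s}}\gtrsim k^{2\s-3-r-2\delta},
\]
which diverges if $\delta>0$ is small.
\end{proof}

\end{document}
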